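# The union of randomly expanded convex sets has linear expected complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expand each of n disjoint planar convex sets of constant description complexity by a disk of random radius. We prove that the union has expected complexity O(n), for every distribution of the radii. This settles the problem introduced by Agarwal, Har-Peled, Kaplan and Sharir. We also determine the expected complexity of a union of randomly sized cubes in every dimension. Finally, we show that no linear bound holds for the related randomly weighted Voronoi diagram.

## 1. Problem and results

Fix n objects and radii θ₁ ≥ … ≥ θₙ > 0. Let X₁, …, Xₙ be the objects in uniformly random order, and give X_a the radius θ_a. This is the *permutation model* of [AHKS]. Upper bounds in this model also hold for independent radii from any common distribution, by conditioning on the multiset of radii.

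Write P^r = {x : dist(x,P) ≤ r}. A *vertex* of a planar union is a point where two boundaries cross transversally and which lies in no third set. Under the customary general position assumption, the complexity of the union is the number of vertices plus the number of exposed breakpoints of individual boundaries. Vertices persist under small perturbations.

For disjoint convex sets of constant description complexity, equal radii give linear complexity [KLPS]. Adversarial radii can give quadratic complexity, even for segments. The table compares the best previous bounds for random radii with ours.

| Structure | Previous bound | This paper |
|---|---|---|
| Expanded convex sets | O(n^{1+ε}) [AHKS], then O(n polylog n) [HR] | Θ(n) |
| Expanded segments | O(n log n) [AHKS] | Θ(n) |
| Expanded convex s-gons | O(s²n log n) [AHKS] | Θ(sn) |
| Cubes in ℝ³ | O(n log² n) [AKS] | Θ(n) |
| Cubes in ℝ^d, odd d > 3 | O(n^{⌊d/2⌋} log n) [AKS] | Θ(n^{⌊d/2⌋}) |
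| Multiplicative Voronoi diagram of points | O(n log² n) [HR] | O(n log n), and superlinear |

For cubes, [AKS] saves one logarithm when the distribution is "well-behaved". We make no assumption on the distribution.

**Theorem 1.** Let the objects be pairwise disjoint compact convex sets in the plane. The expected number of vertices of ⋃ X_a^{θ_a} is

- **(a)** O(s²n), if ∂P^r and ∂Q^{r′} have at most s transversal crossings for all distinct objects P, Q and all r, r′ > 0;
- **(b)** O(sn), if each object is a convex polygon with at most s vertices. Points and segments are allowed.

The implied constants are absolute.

Sets of constant description complexity satisfy (a) with s = O(1), and their breakpoints add O(n). For s-gons, breakpoints add O(sn). These totals are attained already when the expansions are disjoint.

**Theorem 2.** Fix d ≥ 3. Let the objects be points of ℝ^d, and let K_a be the axis-parallel cube with center X_a and side 2θ_a. Assume general position: no two facets share a hyperplane. Then ⋃ K_a has expected complexity O(n^{⌊d/2⌋}).

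This is tight already for equal radii [BSTY].

In a multiplicative Voronoi diagram, the distance from x to a site p of weight w is w|x−p|. A vertex is a point with exactly three nearest sites, whose bisectors cross transversally there.

**Theorem 3.** The multiplicative Voronoi diagram of n planar points with randomly permuted weights has O(n log n) expected vertices. For infinitely many n, there are n points and a distribution of independent weights giving Ω(n log log n / log log log n) expected vertices.

Har-Peled and Raichel [HR] bound the union by viewing its boundary as a level set of such a diagram. Theorem 3 shows that a bound on the whole diagram cannot yield Theorem 1. We do not close the gap in Theorem 3.

**Method.** We first *exchange the radii* of two interacting objects, which preserves probabilities. After the exchange, a deterministic blocking argument applies. It resembles that of Fan and Raichel [FR], who obtain a linear bound for multiplicative diagrams of *uniformly random points* by *stretching*. They fix a location and move each site according to its weight, so that weighted distance from that location becomes ordinary distance. The stretched sites block one another, and only O(1) remain relevant in expectation.

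Our locations are adversarial, so their probability estimates are unavailable. Cubes give the simplest instance of our argument, so we begin with them.

## 2. Cubes: proof of Theorem 2

In general position it suffices to count vertices, meaning points that lie on d facets and in the interior of no cube.

By [BSTY], a union of N congruent axis-parallel cubes in ℝ^e, e ≥ 2, has complexity O(N^{⌊e/2⌋}). We use a local version.

> **(L)** For e ≥ 1, a union of N axis-parallel cubes in ℝ^e, each of side at least 2λ, has O(N^{⌊e/2⌋}) vertices in any axis-parallel cube G of side λ.

Indeed, near G each cube coincides with a cube of side exactly 2λ. For e = 1, at most one left endpoint and one right endpoint in G are exposed.

Let ‖·‖ be the maximum norm. Call (a,b) an *unbalanced contact* if θ_a ≥ 2θ_b and some point of ∂K_a ∩ K_b is interior to no K_c with c < a.

**Lemma 4.** The expected number of unbalanced contacts is at most 5^d n.

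*Proof.* Fix b, and consider only indices a with θ_a ≥ 2θ_b. Exchanging X_a and X_b shows that (a,b) is a contact with the same probability as the following event E_a: there is a point x_a with

‖x_a − X_b‖ = θ_a,  ‖x_a − X_a‖ ≤ θ_b,  ‖x_a − X_c‖ ≥ θ_c for all c < a.

Stretch about X_b by putting u_a = (x_a − X_b)/θ_a, a unit vector. If E_a and E_c both hold and c < a, then

θ_c − θ_b ≤ ‖x_a − X_c‖ − ‖x_c − X_c‖ ≤ ‖x_a − x_c‖ ≤ θ_a‖u_a − u_c‖ + θ_c − θ_a.

Hence ‖u_a − u_c‖ ≥ 1 − θ_b/θ_a ≥ 1/2. By packing, at most 5^d of the events E_a hold simultaneously. Sum over b. ∎

Consider a vertex, and let a and b be the least and greatest indices of its incident cubes.

Suppose θ_a ≥ 2θ_b, so that (a,b) is an unbalanced contact. The vertex lies in one of O(1) flats F of dimension d−2, each determined by a facet of K_a and a facet of K_b. Take the sections K_c ∩ F for c ≤ b. Omit the section of K_a or K_b if the vertex lies in its relative interior; this gives four possible families. The vertex is a vertex of the union of one of them.

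All these sections have side at least 2θ_b, and the vertex lies in K_b ∩ F. By (L), each contact accounts for O(n^{⌊d/2⌋−1}) vertices. Lemma 4 gives the required bound.

Otherwise, all incident radii lie in [λ,4λ) for some integer power λ of 2. Let n_λ be the number of radii in this range. Each of the corresponding cubes meets O(1) cells of a grid of side λ. Applying (L) in each cell bounds the vertices of their union by O(n_λ^{⌊d/2⌋}). Since Σ n_λ = 2n, Theorem 2 follows. ∎

## 3. Two planar facts

The first is the standard planarity of Delaunay graphs.

**Lemma 5.** Take finitely many pairwise disjoint compact planar sets, each convex or a simple arc. Join two of them if some closed disk meets both and no other. The resulting graph is planar.

*Proof.* For each edge, shrink a witness disk within itself until its interior misses both sets and it still touches both. Draw radii to a touching point on each set.

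Every point of such a radius, except the center, has that touching point as its unique nearest point in the union of the sets. The center has at least two nearest points. So paths of different edges can meet only at touching points. Now contract each set to a point. ∎

We apply this by backwards analysis, as in Clarkson–Shor [CS]. For disjoint convex objects and a < b, the pair {X_a,X_b} is uniformly distributed among the pairs from {X₁,…,X_a,X_b}. The graph on these a+1 sets has at most 3(a+1) edges. Therefore

**(1)** Pr[some closed disk meets X_a and X_b but none of X₁,…,X_{a−1}] ≤ 6/a.

The second fact is a variant of the tangency bounds of Pach, Suk and Treml [PST] and Ackerman [A]. Say that a segment *touches* a convex polygon if its line meets the polygon in a single point, which lies in the relative interior of the segment.

**Lemma 6.** Between p pairwise disjoint convex polygons with nonempty interiors and q pairwise disjoint segments, there are at most 2(p+q) touching pairs. Segments may also cross polygons.

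*Proof.* Suppose there are E intersecting pairs, of which T touch. No three sets share a point. By the nerve theorem, the complement of their union has h ≥ E−p−q bounded faces.

Color a boundary point red if it belongs to a polygon, and blue otherwise. Near a boundary point, the complement consists of angular sectors. Call a sector a *corner* if its two sides have different colors. An intersecting pair creates at most four corners, and a touching pair creates exactly two.

A sector whose sides have the same color has angle at least π. So every bounded face has a corner at each extreme point of its closed convex hull, and hence at least three corners. Colors change an even number of times along a closed boundary walk, so the face has at least four. Thus

4(E−p−q) ≤ 4h ≤ 4E−2T. ∎

## 4. A segment meets the union in O(1) intervals

This is the main step.

**Lemma 7.** Take m pairwise disjoint compact convex planar sets. In each set Q, prescribe a closed segment σ(Q) ⊆ Q, possibly a point. Let X₁,…,X_m be a uniformly random order, let k ≤ m/9, and let ρ₁ ≥ … ≥ ρ_k > 0. Put

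U_a = X₁^{ρ₁} ∪ … ∪ X_a^{ρ_a}.

Then the expected number c_k of components of σ(X_m) ∩ U_k is at most 29.

*Proof.* We induct on k, starting from c₀ = 0.

**Step 1: exchange.** For distinct objects P and Q, say that P *a-cuts* Q if the interval σ(Q) ∩ P^{ρ_a} is nonempty, contains no endpoint of σ(Q), and misses U_{a−1}.

Take a component of σ(X_m) ∩ U_k that contains no endpoint of σ(X_m). If a is the least index whose expansion meets it, then X_a a-cuts X_m. By convexity, different components give different indices. Hence

c_k ≤ 2 + Σ_{a≤k} Pr[X_a a-cuts X_m].

Given X₁,…,X_{a−1}, the ordered pair (X_a,X_m) has the same distribution as (X_b,X_a), for every b > k. Let N count the pairs (a,b) with a ≤ k < b such that X_b a-cuts X_a. Then

**(2)** c_k ≤ 2 + E[N]/(m−k).

Call the components of σ(X_a) ∖ U_{a−1}, for a ≤ k, *gaps*, and let M be their total number. By symmetry and induction,

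E[M] ≤ Σ_{a≤k}(1+c_{a−1}) ≤ 30k.

We will prove that, for every order,

**(3)** N ≤ 12(m−k) + 4M.

Then (2) gives c_k ≤ 14 + 120k/(m−k) ≤ 29, as required.

**Step 2: stretch.** Consider a pair (a,b) counted by N. Let ℓ be the line of σ(X_a), and let I = σ(X_a) ∩ X_b^{ρ_a}. This interval lies in the relative interior of a gap J.

Since I avoids the endpoints of σ(X_a), convexity gives ℓ ∩ X_b^{ρ_a} = I. In particular, ℓ ∩ X_b ⊆ I ⊆ X_a, so X_b misses ℓ. Let u be the unit normal of ℓ pointing toward X_b.

For each gap J that occurs, fix a closed segment J′ ⊆ J whose relative interior contains all the intervals I belonging to J. Associate with (a,b) the rectangle and the *stretched segment*

R = J′ + [0,ρ_a]u,  τ = J′ + ρ_a u.

There are at most 2M distinct rectangles.

The *cap* of (a,b) is the set of points of X_b within distance ρ_a of ℓ. It is nonempty. Each of its points projects orthogonally onto a point of ℓ ∩ X_b^{ρ_a} = I. Thus the cap lies in I + [0,ρ_a]u ⊆ R.

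**Step 3: blocking.** Divide the directions u into six half-open classes of angle π/3. We claim that rectangles in one class are pairwise disjoint.

Two such rectangles with the same index a have the same normal and come from different gaps, so they are disjoint. Suppose rectangles with indices a′ < a share a point

y + λu = y′ + λ′u′,

where y and y′ lie on their respective bases. The angle between u and u′ is at most π/3, so

|y−y′| ≤ max(λ,λ′) ≤ ρ_{a′}.

As y′ ∈ X_{a′}, this puts y in U_{a−1}. But y lies in a gap of σ(X_a), a contradiction.

**Step 4: count.** Fix a class, and suppose X_b is associated with at least three of its rectangles. The corresponding caps are nonempty and disjoint, so none is all of X_b. By convexity, each cap therefore contains a point on the line of its stretched segment τ. This point lies in the relative interior of τ.

Choose one such point in each cap, and let Y_b ⊆ X_b be their convex hull. For each τ, all the other chosen points are outside its cap, hence strictly beyond its line. So every chosen point is a vertex of Y_b, and each τ touches Y_b.

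The polygons Y_b are pairwise disjoint, and so are the stretched segments of the class. Apply Lemma 6, and allow two pairs for each remaining X_b. A class with q rectangles then accounts for at most 2(m−k)+2q pairs. Summing over the six classes proves (3). ∎

## 5. From intervals to vertices

This section is deterministic. Take m pairwise disjoint convex bodies satisfying (a) or (b) of Theorem 1. In case (a), assume that their boundaries are C¹ and that the crossing bound also holds for radius zero.

Expand k of the bodies by positive radii, and call these expansions *red*. Call the other, unexpanded bodies *blue*. Assume general position: boundaries meet only in transversal crossings at smooth points, and no three boundaries share a point.

Give each body Q the following *probes*.

- In case (a), choose a point q_j ∈ Q extreme in direction 2πj/5, for j modulo 5. The probes are the five segments q_jq_{j+1}, which may degenerate to points.
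- In case (b), the probes are the edges of Q.

Let U be the red union. Define:

- v, the number of vertices of U;
- v′, the number of crossings between ∂U and blue boundaries;
- S, the number of components of σ ∩ U, summed over all probes σ of blue bodies.

Removing the vertices splits ∂U into at most v+k *arcs*, where a closed curve counts as one arc.

**Lemma 8.** In case (a), v′ = O(s(v+m+S)). In case (b), v′ ≤ 2S.

*Proof.* In case (b), each crossing is an endpoint of a component counted by S. Consider case (a).

*Claim.* If a red set R = P^ρ misses all probes of a blue body Q, then ∂R and ∂Q cross at most twice.

The convex set R ∩ Q misses the probes, so R ∩ ∂Q lies in a single boundary arc Γ between consecutive points q_j, q_{j+1}. It suffices to show that R ∩ Γ is connected.

Suppose not. Then there are p,q ∈ R ∩ Γ such that dist(·,P) exceeds ρ somewhere on the subarc between them. Let z maximize this distance on the subarc, and let y be the point of P nearest to z.

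The subarc lies in the convex set P^{|z−y|}, which has outer normal z−y at z. Also, z is not on the segment pq, because pq ⊆ R. So the convex hull of the subarc is a neighborhood of z in Q, and z−y is an outer normal of Q at z.

Rotate so that z−y points upward. All outer normals along Γ are within 2π/5 of this direction. Hence Γ is the graph of a concave function, lying above its probe.

The vertical segment from z down to y ends outside Q. It therefore meets the segment pq and then the probe. Its part from pq to y lies in R by convexity. So R meets the probe, a contradiction. This proves the claim.

Call a vertex of the union of all red and blue sets *regular* if its two boundaries cross exactly twice, and *irregular* otherwise. By the claim, every irregular red–blue vertex lies in a component W of some Q ∩ U that meets a probe of Q. There are at most S such components W.

Join each such W to the arcs of ∂U containing its irregular red–blue vertices. This bipartite graph is planar: the regions W are disjoint, their interiors are connected and miss ∂U, and the edges can be drawn inside them. So it has at most 2(v+k+S) edges. Each edge accounts for at most s vertices.

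The whole union thus has at most v+2s(v+k+S) irregular vertices. Pach and Sharir [PS] proved that a union of m ≥ 3 convex bodies in general position, with I irregular vertices, has at most 2I+6m−12 regular vertices. All v′ crossings are vertices of the whole union, so the lemma follows. ∎

**Lemma 9.** Expand every red and blue set by a further common radius t > 0. The resulting union has O(s(v+v′+m)) vertices in case (a), and O(v+v′+sm) vertices in case (b).

*Proof.* Let Z be the union before this expansion. Removing its vertices splits ∂Z into at most v+v′+m pieces. In case (b), subdivide further into O(v+v′+sm) disjoint pieces, each a point, a straight segment or a circular arc.

Let x be a vertex after the expansion. The disk of radius t about x meets Z exactly in the nearest points of the two sets defining x. These points are distinct, because the crossing at x is transversal. Each belongs to only one set, and hence lies in a piece.

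On each piece that is used, take a compact subarc containing all such nearest points. Lemma 5 bounds the number of pairs of pieces that occur by three times the number of pieces.

In case (a), one pair accounts for at most s vertices. In case (b) it accounts for at most two, since those vertices are transversal crossings of two fixed lines or circles. ∎

In particular, in case (b), any two expanded polygons have O(s) transversal crossings. To see this, perturb the radii and apply Lemma 9 with one red and one blue set, for which v = 0 and v′ ≤ 2s.

## 6. Proof of Theorem 1

We prove by induction on n that the expected number of vertices is at most Bn. The parameters B and ε ≤ 1/9 depend only on s and are chosen below.

**Normalization.** In case (a), expand all objects by a small η > 0 and subtract η from all radii. This leaves the union unchanged and ensures the extra assumptions of Section 5. In case (b), assume s ≥ 3 and replace points and segments by thin triangles.

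Next perturb the radii so that they are distinct and every red–blue configuration below is in general position. Almost all radii have this property. Tangencies correspond to critical values of distance functions, which form a null set by Sard's theorem. A triple point, or a boundary through a blue corner, confines the radii involved to a Lipschitz image of a lower-dimensional set. There are finitely many orders and vertices persist, so sufficiently small perturbations do not decrease the expectation.

Charge each vertex to the greater of its two indices. It suffices to show that each index m receives expected charge at most B. Condition on the set {X₁,…,X_m}, discard later objects, and put k = ⌊εm⌋. As in [AHKS], we treat large and small radii separately. Let a < m denote the other index of a charged vertex.

**Indices a > k.** If x is such a vertex, the disk of radius θ_a about x meets X_a and X_m. It meets no X_c with c < a, since dist(x,X_c) > θ_c ≥ θ_a. Each pair has O(s) crossings. By (1), these indices contribute

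O(s) · Σ_{k<a<m} 6/a = O(s log(1/ε)).

**Indices a ≤ k.** Put t = θ_m, and lower the radii of X_{k+1},…,X_{m−1} to t. This destroys none of the vertices in question. The resulting union is the one in Lemma 9, with

- red sets X_a^{θ_a−t} for a ≤ k;
- blue sets X_{k+1},…,X_m.

The blue sets are exchangeable, and each red–blue vertex involves just one of them. So the expected charge to m is at most 1/(m−k) times the expected number of vertices of this union.

Conditioning on {X₁,…,X_k}, the induction hypothesis gives E[v] ≤ Bk ≤ εBm. Apply Lemma 7 once for each probe number, repeating edges of polygons with fewer than s sides. This gives E[S] = O(m) in case (a), and E[S] = O(sm) in case (b).

By Lemmas 8 and 9, there is an absolute constant C ≥ 5 such that these indices contribute at most

- Cs²(εB+1) in case (a);
- C(εB+s) in case (b).

Choose ε = 1/(2Cs²) in case (a), and ε = 1/(2C) in case (b). The total expected charge to m is then at most B/2+O(s²), respectively B/2+O(s). A sufficiently large B = O(s²), respectively B = O(s), closes the induction. ∎

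## 7. Voronoi diagrams: proof of Theorem 3

### Upper bound

Perturb the weights so that w₁ < … < wₙ, and give X_a weight w_a. Let N_b be the set of indices a < b for which X_a and X_b share a vertex x.

The disk centered at x through X_a contains X_b and no X_c with c < a. By (1), E|N_b| = O(log n).

Every vertex whose greatest index is b is a corner of the intersection of the Apollonius disks

{x : w_b|x−X_b| ≤ w_a|x−X_a|},  a ∈ N_b.

Two circles cross at most twice, so the boundary labels of this intersection form a cyclic Davenport–Schinzel sequence of order two. It therefore has at most 2|N_b| corners. Summing over b gives O(n log n).

### Lower bound

Fix an integer L ≥ 2, and put Λ = 8L and ε = 1/(1+Λ+…+Λ^L).

Suppose a set P of N points, with independent weights from a finitely supported distribution μ on (0,1], has at least βN expected vertices. We construct another such instance with

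**(4)** N′ = N/ε²,  β′ ≥ (1−2ε)β + εL/300.

Put K = N/ε and M_j = KΛ^j for 1 ≤ j ≤ L. Let w₀ be the least weight in the support of μ.

**A gadget.** Choose affine functions g_j(y) = h_j+c_jy with c₁ > … > c_L > 0. Choose them so that their lower envelope has breakpoints y₁,…,y_{L−1} in (−1/2,1/2), with exactly g_j and g_{j+1} minimal at y_j.

For small η > 0, place a site of weight ω_j = ηc_j at A_j = (0, −(1+ηh_j)/ω_j). Its weighted distance function is

f_j(x,y) = √((1+ηg_j(y))² + ω_j²x²) = 1 + ηg_j(y) + O(η²).

The error estimate holds in C¹ on bounded sets.

Place K *test sites* on the x-axis, spaced 3/w₀ apart, with arbitrary weights from the support of μ. For a test site z of weight w, the circle w|p−z| = 1 crosses each line y = y_j transversally. At these crossings, all other test sites have weighted distance at least 2.

Apply the implicit function theorem to the equations

w|p−z| = f_j(p),  (f_j(p)−f_{j+1}(p))/η = 0.

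For small η, it follows that every test site forms a vertex with A_j and A_{j+1}, for every j < L. Fix one η that works for all the finitely many choices of test weights and makes ω₁ < w₀.

**The new instance.** Replace A_j by a *cluster* of M_j/N scaled copies of P, placed at distinct points very near A_j. There are now K+ΣM_j = K/ε = N′ sites.

The new distribution takes each value ω_j with probability 1/M_j, and otherwise samples from μ. The probability of a new weight is q ≤ 2/(KΛ).

**New vertices.** Fix j < L, and consider the event that:

- no test site receives a new weight;
- no cluster l contains a weight below ω_l;
- for l = j and l = j+1, cluster l contains exactly one site of weight ω_l.

If the clusters are small enough, K gadget vertices for j persist on this event.

The test sites violate their condition with probability at most 2/Λ, and so does each cluster other than j and j+1. These probabilities sum to at most 1/4. Each of the two special clusters l satisfies its conditions with probability at least (1−2/M_l)^{M_l−1} ≥ 1/10.

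By independence, the event has probability at least 3/400. Summing over j gives at least KL/300 = εN′L/300 expected vertices involving test sites.

**Old vertices.** A copy of P receives no new weight with probability at least 1−Nq ≥ 1−ε. Conditioned on this, its weights are independent samples from μ.

Keep the positions of the copies fixed and shrink them. At a copy's own vertices, the weighted distances to its own sites tend to zero. Those to all other sites stay bounded away from zero. There are finitely many weight assignments, so at a sufficiently small scale all these vertices survive.

The copies contain (1−ε)N′ sites, so they contribute at least (1−ε)²βN′ expected vertices. This proves (4).

**Iteration.** Start with one site of weight 1 and β = 0. After 1/ε rounds,

β ≥ (1−e^{−2})L/600,  n = ε^{−2/ε}.

Since 1/ε ≤ 2(8L)^L, we have log log n = O(L log L). Hence β = Ω(log log n / log log log n). By averaging, some fixed multiset of weights gives the same lower bound in the permutation model. ∎

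## References

- **[A]** E. Ackerman. The maximum number of tangencies among convex regions with a triangle-free intersection graph. In *Thirty Essays on Geometric Graph Theory*, Springer, 2013.
- **[AHKS]** P. K. Agarwal, S. Har-Peled, H. Kaplan, M. Sharir. Union of random Minkowski sums and network vulnerability analysis. *Discrete Comput. Geom.* 52 (2014). arXiv:1310.5647.
- **[AKS]** P. K. Agarwal, H. Kaplan, M. Sharir. Union of hypercubes and 3D Minkowski sums with random sizes. *ICALP* 2018; *Discrete Comput. Geom.* 65 (2021).
- **[BSTY]** J.-D. Boissonnat, M. Sharir, B. Tagansky, M. Yvinec. Voronoi diagrams in higher dimensions under certain polyhedral distance functions. *Discrete Comput. Geom.* 19 (1998).
- **[CS]** K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).
- **[FR]** C. Fan, B. Raichel. Linear expected complexity for directional and multiplicative Voronoi diagrams. arXiv:2004.09385, 2020.
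- **[HR]** S. Har-Peled, B. Raichel. On the complexity of randomly weighted multiplicative Voronoi diagrams. *Discrete Comput. Geom.* 53 (2015). arXiv:1401.1477.
- **[KLPS]** K. Kedem, R. Livne, J. Pach, M. Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. *Discrete Comput. Geom.* 1 (1986).
- **[PS]** J. Pach, M. Sharir. On the boundary of the union of planar convex sets. *Discrete Comput. Geom.* 21 (1999).
- **[PST]** J. Pach, A. Suk, M. Treml. Tangencies between families of disjoint regions in the plane. *SoCG* 2010.
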